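\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\hd}{\hat d}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{Recovering Density and Geometry from Unweighted\\ Nearest Neighbor Graphs via Local Binary Stable Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unweighted $k$-nearest neighbor graph keeps one bit about each ordered pair of data points and discards all distances. Existing guarantees for recovering the sampling density, or the points themselves, from such a graph on $n$ random points of $\R^d$ require $k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}$. Whether degrees just above $\log n$ suffice has been an open problem. In this paper, we settle it in every dimension. First, we show that the answer is negative on the line, where two smooth densities cannot be reliably distinguished if $k\le n^{1/9}$. Next, we show that it is positive for every $d\ge2$: if $k/\log n\to\infty$ and $k/n\to0$, then the density and the points can be recovered uniformly, up to a similarity, in polynomial time. We treat the adjacency matrix as a set of $1$-bit measurements and show that its rows form a local \emph{binary stable embedding} of the data. We then use this embedding to average the edges that are not reciprocated, with a bias far below the error of the embedding itself.
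\end{abstract}

\section{Introduction}

Many methods in machine learning begin by replacing a data set with its nearest neighbor graph. Specifically, let $\Omega\subset\R^d$ be a compact convex set with nonempty interior and $C^2$ boundary. Let $p$ be a probability density that is positive and $C^2$ on $\Omega$ and zero elsewhere, and let $X$ consist of $n$ independent samples from $p$. The directed \emph{$k$-nearest neighbor} ($k$-NN) graph has the adjacency matrix
\begin{equation}\label{eq:A}
A_{xz}=\mathbf 1\{0<|z-x|\le R_x\},\qquad x,z\in X,
\end{equation}
where $R_x$ is the distance from $x$ to its $k$th nearest neighbor. We name vertices by their positions, but a decoder sees only the abstract graph and the dimension $d$.

The graph is unchanged by similarities of $\R^d$. At best, then, we can find estimates $\hat\ell$ of the log-density $\ell=\log p$ and estimates $\hat x$ of the points such that, in probability,
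\begin{gather}
\max_{x,y\in X}\big|\hat\ell(x)-\hat\ell(y)-\ell(x)+\ell(y)\big|\to0,\tag{D}\label{eq:D}\\
\inf_{\text{similarities }F}\ \max_{x\in X}|F(\hat x)-x|\to0.\tag{G}\label{eq:G}
\end{gather}

If the radii $R_x$ are observed, the classical conditions for uniformly consistent density estimation are~\cite{DW}
\begin{equation}\label{eq:k}
k/\log n\to\infty,\qquad k/n\to0.
\end{equation}
Without the radii, the problem is much harder. Every vertex has $k$ neighbors, and all interior neighborhoods look nearly alike. On a neighborhood of radius $r\asymp(k/n)^{1/d}$ the density leaves a trace of relative size $r$, while point counts fluctuate by up to $\sqrt{\log n/k}$. The trace dominates only if
\begin{equation}\label{eq:old}
k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.
\end{equation}
This is the regime treated by von Luxburg and Alamgir~\cite{LA}, by Terada and von Luxburg~\cite{TL}, and by Hashimoto, Sun and Jaakkola~\cite{HSJ}. The graphs used in practice are far sparser. These works leave open whether \eqref{eq:old} can be replaced by $k\gg\log n$.

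We show that it can if and only if $d\ge2$.

Our starting point is the analysis of $1$-bit compressive sensing by Jacques, Laska, Boufounos and Baraniuk~\cite{JLBB}. They show that random sign measurements form a \emph{binary $\eps$-stable embedding} (B$\eps$SE): the Hamming distance between the measurements of two sparse signals approximates the angle between the signals, uniformly. They obtain uniformity for this discontinuous map by replacing each point of a net with a small ball. In \eqref{eq:A}, each sample point $z$ provides a $1$-bit measurement of $x$, and the same idea shows that the Hamming distance between two rows of $A$ determines short distances. As in $1$-bit sensing, the scale is lost. Here, however, it is lost separately at every location, and the problem is to compare scales at distant locations.

This information is carried by the \emph{one-way} edges, those with $A_{ab}=1$ and $A_{ba}=0$. They have a slight tendency to point toward higher density. To average them we need their directions in a common frame. Directions estimated from the graph have errors that are correlated with the edges, and the resulting bias could overwhelm the signal. Our main technical contribution is a way to read directions whose bias cancels. We prolong each edge by a random sequence of vertex pairs of geometrically increasing length, and we show that this sequence retains the direction of the edge while it forgets the noise around it.

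Section~\ref{sec:perf} states the lower bound and the recovery guarantee and reviews earlier work. Section~\ref{sec:emb} develops the embedding. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:disc} lists remaining questions. The proofs are in the appendices.

Throughout, $v_d$ is the volume of the unit ball, $\sigma$ is the uniform probability measure on the unit sphere, and
$$
r_0=\big(k/(nv_d)\big)^{1/d},\qquad r(x)=r_0\,p(x)^{-1/d}.
$$
Constants $c,C>0$ depend only on $d,\Omega,p$ and may change from line to line, and $n$ is assumed large.

\section{Reconstruction Performance}\label{sec:perf}

\subsection{A lower bound on the line}

We first ask what no decoder can do. As in~\cite{JLBB}, the obstruction is that sign measurements locate the unknown only within a quantization cell. On the line, the graph quantizes the ratio between the lengths of adjacent blocks of about $k$ points, and a slow drift of scale can hide within the cells. Appendix~\ref{app:line} proves the following.

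\begin{theorem}\label{thm:line}
Let $d=1$, $\Omega=[0,1]$ and $1\le k\le n^{1/9}$. No decoder achieves \eqref{eq:D} for both $p\equiv1$ and $p(x)\propto2^{-x}$. The same holds for \eqref{eq:G}.
\end{theorem}

Thus, on the line, the degree must be polynomial in $n$. We have not optimized the exponent.

\subsection{Achievable performance in dimension two and above}

In higher dimensions, two regions are joined by many disjoint routes, over which the noise can be averaged.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $k$ satisfy \eqref{eq:k}. The algorithm of Section~\ref{sec:alg} takes only $d$ and the unweighted $k$-NN graph as input, runs in polynomial time, and achieves \eqref{eq:D} and \eqref{eq:G} for every $\Omega$ and $p$ as above.
\end{theorem}

In words, the conditions that are classical when the radii are known remain sufficient when no distance is known. The guarantee covers all vertices, including those at the boundary. For comparison, the graph of a uniform sample from a square is disconnected with high probability when $k\le0.3\log n$~\cite{BBSW}.

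\subsection{Related Work}

The idea of estimating $\nabla\log p$ from local asymmetries of the graph and integrating along paths is due to von Luxburg and Alamgir~\cite{LA}. Terada and von Luxburg~\cite{TL} reduce \eqref{eq:G}, which they call local ordinal embedding, to density estimation. Hashimoto, Sun and Jaakkola~\cite{HSJ} use the stationary distribution of a random walk. They prove consistency under \eqref{eq:old} and report good empirical performance at degrees as low as $\log n$. Arias-Castro~\cite{AC} obtains \eqref{eq:G} for $k\gg\sqrt{n\log n}$ when all comparisons of distances within each neighborhood are also observed. Recovery from all distance comparisons is studied in~\cite{KL,AC,EJ}.

A related line of work reconstructs random geometric graphs with a uniform density and a single connection radius~\cite{DMM,DDHM}. There the unit of length is the same everywhere, so the difficulty above does not arise. Neighborhood overlaps have been used to estimate short distances~\cite{DDHM} and dimension~\cite{KL2}, and we claim no novelty for that step.

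Our analysis of long distances uses methods from first-passage percolation~\cite{Tal95,HN}. Following a direction through a chain of growing balls goes back to John~\cite{John}. The splitting of a transition kernel in Section~\ref{sec:why} is in the spirit of Nummelin's regeneration technique~\cite{Num}.

\section{Local Binary Stable Embeddings}\label{sec:emb}

From here on, except in Appendix~\ref{app:line}, we assume $d\ge2$ and \eqref{eq:k}.

\subsection{Short distances via Hamming distances}

We define the normalized Hamming distance between two rows, and its continuous counterpart, by
$$
d_H(x,y)=\frac1{2k}\sum_{z\in X}|A_{xz}-A_{yz}|,\qquad
\Lambda(t)=\frac{\operatorname{vol}\big(B(0,1)\,\triangle\,B(te,1)\big)}{2v_d},
$$
where $e$ is any unit vector. The function $\Lambda$ is Lipschitz and increasing on $[0,2]$, and its derivative is bounded away from zero on $[0,3/2]$.

\begin{lemma}\label{lem:bese}
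With probability at least $1-n^{-99}$, all $x,y\in X$ with $\operatorname{dist}(x,\partial\Omega)\ge Cr_0$ satisfy
$$
\big|\,d_H(x,y)-\Lambda\big(|x-y|/r(x)\big)\big|\le C\big(\sqrt{\log n/k}+r_0\big).
$$
\end{lemma}

This is a B$\eps$SE in which lengths are measured in the unknown local unit $r(x)$. The proof is in Appendix~\ref{app:bese}.

\subsection{Longer distances via shortest paths}

\begin{definition}
Two vertices form a \textbf{link} if $\Lambda(1/4)\le d_H(x,y)\le\Lambda(1)$. The length of the link is $\Lambda^{-1}(d_H(x,y))$. We write $\hd$ for the shortest-path distance along links.
\end{definition}

Errors along a path average out, so $\hd$ becomes more accurate at longer range, until the variation of $p$ takes over. To quantify this, set
$$
\zeta=\frac{\log n}{k}+\frac kn+\frac1{\log n},\qquad h=\frac1{\log(1/\zeta)},\qquad T=(\log n)^{32d+1},
$$
$$
\eps(t)=\Big(\frac{\log n}{kt}\Big)^{1/(2d)}+k^{-1/(2d)}\min\{1,T/t\}+(\log n)^{-16d}+tr_0 .
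$$
Note that $h\to0$, and that every positive power of $\zeta$ is eventually smaller than every fixed power of $h$. Call a subset of $\Omega$ \emph{admissible} if its diameter is at most $\sqrt h$ and its distance from $\partial\Omega$ is at least $\sqrt h$.

\begin{lemma}\label{lem:long}
There is a number $\kappa=\kappa(n,k,d)=1+O(\eps(1))$ such that the following holds with probability at least $1-n^{-99}$. If $\{x,y\}\subset X$ is admissible and $t=|x-y|/r(x)\ge1/3$, then
\begin{equation}\label{eq:long}
\big|\hd(x,y)/(\kappa t)-1\big|\le C\eps(t).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:long}. What matters is that these errors are summable over scales. Let $t_j=100^j$, let $J$ be the largest integer with $t_{J+1}r_0\le h$, and put
$$
t_*=t_{J+1},\qquad\eps_j=\eps(t_j),\qquad\theta_j=\eps_j^{1/(8d)},\qquad\vartheta=h^{1/(16d)}.
$$
There are $O(\log n)$ scales, of which $O(\log\log n)$ lie below $T$, and $k\ge\log n$. Treating the four terms of $\eps$ separately gives
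\begin{equation}\label{eq:par}
\eps_0\le C\zeta^{1/(2d)},\qquad\max_{j\le J+1}\eps_j\le Ch,\qquad\sum_{j=0}^{J+1}\theta_j\le C\vartheta^2,\qquad\frac1{100}\le\frac{\eps_{j+1}}{\eps_j}\le100 .
\end{equation}

\section{Transport of One-Way Edges: A Reconstruction Algorithm}\label{sec:alg}

\subsection{Problem formulation and algorithm definition}

For vertices $a,b,v$ and $u>0$, let
$$
D_{ab}(v;u)=\hd(b,v)^2+u^2-u\,\frac{\hd(a,v)^2-\hd(a,b)^2-\hd(b,v)^2}{\hd(a,b)} .
$$
If $\hd$ were Euclidean, this would be the squared distance from $v$ to the point that lies $u$ beyond $b$ on the ray from $a$ through $b$. We set $w_{ab}(v;u,s)=(1-D_{ab}(v;u)/s^2)_+$ if $0<\hd(a,b)<\infty$ and $u/2\le\hd(b,v)\le2u$, and $w_{ab}(v;u,s)=0$ otherwise.

For $1\le j\le J$, define a matrix indexed by ordered pairs of vertices,
$$
P_j\big((a,b),(a',b')\big)\ \propto\ w_{ab}(a';t_j,\theta_jt_j)\;w_{ab}(b';2t_j,\theta_jt_j),
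$$
with each nonzero row normalized to sum to one. Thus $P_j$ replaces a pair with a random pair of length about $t_j$, further along nearly the same ray.

To compare the density at two vertices $o,o'$ with $L:=\hd(o,o')\in[t_*/2,t_*]$, we count the edges whose prolongation points along $oo'$. Specifically, with the row vector $g(a,b)=A_{ab}-A_{ba}$ and the column vector
$$
\Psi(a,b)=w_{ab}(o;t_*,\vartheta t_*)\;w_{ab}(o';t_*+L,\vartheta t_*),
$$
we compute
\begin{equation}\label{eq:est}
S=gP_1\cdots P_J\Psi,\qquad\hat\Delta(o,o')=\frac{v_dL}{k^2Z}\,S .
\end{equation}
Here, for $\phi(z)=(1-|z|^2)_+$ and any unit vector $e_0$,
$$
Z=\iint\phi\Big(\frac z{\vartheta t_*}\Big)\,\phi\Big(\frac{z+L(e_0-e)}{\vartheta t_*}\Big)\,dz\,d\sigma(e)\ \asymp\ \vartheta^{2d-1}t_*^d .
$$

The full algorithm has three stages. Hops are counted in the undirected version of the $k$-NN graph.

\textbf{Avoiding the boundary.} Flag every vertex with more than $\sqrt{\eps_0}\,k$ outgoing one-way edges. Call a vertex \emph{deep} if it is at least $h^{1/3}/r_0$ hops from all flagged vertices.

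\textbf{Estimating the density.} Choose $\lceil h^{-d-1}\rceil$ vertices at random and keep the deep ones as \emph{landmarks}. Join two landmarks if their distance $\hd$ lies in $[t_*/2,t_*]$. Let $o_*$ be the landmark with the largest hop distance from the flagged vertices. Grow a breadth-first tree from $o_*$ to depth at most $h^{-1}\vartheta^{-1/2}$, and define $\hat\ell$ on the tree by summing $\hat\Delta$ from the root. Every other vertex copies the value of the tree vertex nearest to it in hops.

\textbf{Estimating the points.} Multiply the length of each link $xy$ between deep vertices by $e^{-(\hat\ell(x)+\hat\ell(y))/(2d)}$, and discard the other links. Add every $k$-NN edge $xy$, with length $h^{-1/6}e^{-(\hat\ell(x)+\hat\ell(y))/(2d)}$. Convert the resulting shortest-path distances to inner products with origin $o_*$ by polarization. Obtain coordinates from $d$ steps of the Gram--Schmidt procedure, pivoting each time on the largest residual.

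\subsection{Accuracy of the transported estimate}\label{sec:why}

Theorem~\ref{thm:main} rests on the following guarantee for \eqref{eq:est}.

\begin{theorem}\label{thm:inc}
Let $o,o'$ be two sample points with prescribed indices. With probability at least $1-C\eps_0^{1/2}h^{-2}$, if $\operatorname{dist}(o,\partial\Omega)\ge2\sqrt h$ and $\hd(o,o')\in[t_*/2,t_*]$, then
$$
\big|\hat\Delta(o,o')-\ell(o')+\ell(o)\big|\le Ch\vartheta .
$$
\end{theorem}

We outline the argument here and prove it in Appendices~\ref{app:step}--\ref{app:inc}. Let $K_j$ be an ideal version of $P_j$ that is computed from true positions, and let $\Psi_j=P_{j+1}\cdots P_J\Psi$. Setting $g_0=g$ and $g_j=g_{j-1}(P_j-K_j)$, we have the identity
\begin{equation}\label{eq:split}
S=\sum_{j=0}^{J-1}(g_jK_{j+1})\,\Psi_{j+1}+g_J\Psi_J .
\end{equation}
The ideal step $K_{j+1}$ jumps over a gap without looking at the data. The factors $g_jK_{j+1}$ and $\Psi_{j+1}$ therefore depend on disjoint regions. The term $j=0$ carries the gradient of $\ell$. For $j\ge1$, the mean of $g_jK_{j+1}$ essentially vanishes when the density is constant, by isotropy and conservation of mass. Its response to the variation of $p$ is $o(r_0)$, because $P_j-K_j$ is small. Finally, the fluctuations are averaged over about $t_*^d$ neighborhoods. This gains a factor $t_*^{-d/2}$, which is $O(r_0/h)$ when $d\ge2$.

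\section{Discussion}\label{sec:disc}

We have shown that an unweighted $k$-NN graph of any degree satisfying \eqref{eq:k} asymptotically determines the density and the points when $d\ge2$, and that this fails when $d=1$. The positive result combines a binary stable embedding of modest accuracy with a transport scheme in which the errors of the embedding cancel.

Several questions remain. Our parameters were chosen to simplify the proofs. They give a very slow rate of convergence, and we make no claim about practical sample sizes. It would be useful to find the optimal rate, and to know whether the simpler estimator of~\cite{HSJ} is consistent under \eqref{eq:k}. We have not treated $k=O(\log n)$ for $d\ge2$, where one might hope to recover most of the vertices. The exact threshold on the line is also open.

\appendix

\section{Theorem~\ref{thm:line}: Hiding a Drift in the Quantization Cells}\label{app:line}

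We use the Hellinger distance $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. It satisfies $H^2/2\le\mathrm{TV}\le H$, and $H^2$ is subadditive over products. We give the decoder the left-to-right order $x_1<\dots<x_n$. The graph is then determined by the signs of $x_{i+a}+x_{i-b}-2x_i$ with $a,b\ge1$ and $a+b=k+1$. Each of these is a linear form in $k+1$ consecutive gaps.

Let $E_i$ be independent standard exponential variables. For $p\equiv1$, the gaps are proportional to $(E_i)$. The gaps $E_i/(2n-i)$ are those between the first $n$ order statistics of $2n$ exponential variables. Given the next order statistic $\tau$, these points are a rescaled sample from $p_\tau(x)\propto e^{-\tau x}$ on $[0,1]$. We first show that the two graph laws are $o(1)$ apart in total variation.

Divide the gaps into an odd number of consecutive blocks, numbered from $0$, with sizes between $k+1$ and $3(k+1)$. In the second model, replace the factor $1/(2n-i)$ by its first value on block $0$, and likewise on each pair of blocks $(2m-1,2m)$. This costs $H^2\le Cn(k/n)^2=o(1)$. The logarithm of the factor now jumps by some $\delta_l\asymp k/n$ at the start of each odd block $l$, and nowhere else.

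Let $Y_l$ be the logarithm of the sum of the $E_i$ in block $l$. The $Y_l$ are independent of each other and of the proportions within the blocks. Each has a log-gamma density $f$ with $f\le C\sqrt k$, $|f'|\le Ck$ and Fisher information at most $Ck$. Reveal all proportions and all $Y_l$ with even $l$; their law is the same in both models. What remains to be observed, independently for each odd $l$, are the signs of
$$
Y_l+\delta-\alpha_i\qquad\text{and}\qquad Y_l-\beta_j ,
$$
where $\delta=0$ in the first model and $\delta=\delta_l$ in the second. There are $O(k^2)$ thresholds. Each $\alpha_i$ is $Y_{l-1}$ plus a function of the proportions, and each $\beta_j$ is $Y_{l+1}$ plus such a function. Hence $u=\min|\alpha_i-\beta_j|$ satisfies $\Pb(u\le v)\le Ck^{9/2}v$.

Now write $\delta=\delta_l$. If $u\le2\delta$, the two conditional laws have $H^2\le2\,\mathrm{TV}\le Ck^{5/2}\delta$. If $u>2\delta$, the thresholds have the same order in both models, and we compare the probabilities of the intervals between them. Intervals bounded only by $\beta$'s do not change. Intervals bounded only by $\alpha$'s are translated, and together contribute at most $H^2(f,f(\cdot-\delta))\le Ck\delta^2$. For any other interval, let $f_0$ be the value of $f$ at its $\alpha$-endpoint. Its probability is at least $cf_0\min\{u,f_0/k\}$ and changes by at most $\delta f_0+Ck\delta^2$. Considering $f_0\le k\delta$ and $f_0>k\delta$ separately, we see that it contributes at most $C\delta^2(k+\sqrt k/u)$. In all cases,
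$$
H^2\le Ck^3\delta^2\big(1+1/\max\{u,\delta\}\big).
$$
The expectation of this bound is at most $Ck^{15/2}\delta^2\log n$. The sum over $O(n/k)$ blocks is $O(k^{17/2}n^{-1}\log n)=o(1)$, as claimed.

It remains to fix $\tau$. By asymptotic normality of the median, $|\tau-\log2|\le n^{-1/2}$ with probability at least $c$. For such $\tau$ and every event $B$, the Cauchy--Schwarz inequality gives
$$
\Pb_{\log2}(B)^2\le\Pb_\tau(B)\Big(\int p_{\log2}^2/p_\tau\Big)^n\le C\,\Pb_\tau(B).
$$
So any event about the decoder's output whose probability tends to zero for $p\equiv1$ also has probability tending to zero for $p\propto2^{-x}$. However, $\ell(x_1)-\ell(x_n)$ tends to $0$ in one case and to $\log2$ in the other, which rules out \eqref{eq:D}. The ratio $|x_{\lfloor n/2\rfloor}-x_1|/|x_n-x_1|$ tends to $1/2$ and to $\log_2(4/3)$, respectively, which rules out \eqref{eq:G}. \qed

\section{Lemma~\ref{lem:bese}: Uniform Concentration of Ball Counts}\label{app:bese}

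In the \emph{Poisson model}, $X$ is a Poisson process of intensity $np$. In a \emph{flat model}, it is a Poisson process on $\R^d$ of constant intensity $n\bar p$, where $\bar p$ is one of the values of $p$ on $\Omega$. This appendix and the next apply to both; in a flat model, $\bar p$ replaces $p$ and any fixed unit ball replaces $\Omega$. We call an event \emph{overwhelming} if its probability is at least $1-n^{-100}$. Any other fixed exponent can be reached by enlarging constants. Conditioning on $|X|=n$ multiplies failure probabilities by $O(\sqrt n)$ and returns the original model.

For $z\in\Omega$ and $1\le u\le1/r_0$, let
$$
\operatorname{disc}(z,u)=\sup_{B,B'}\Big|\,|X\cap B\cap B'|-n\int_{B\cap B'}p\,\Big|,
$$
where $B,B'$ range over closed balls in $B(z,ur_0)$. Following the $\delta$-ball argument of~\cite{JLBB}, take a net of mesh $\delta ur_0$ for the centers and radii. All sets $B\cap B'$ with parameters near a given net point lie between one inner and one outer set. Under the normalized restriction of $p$ to $B(z,ur_0)$, these two sets differ by measure $O(\delta)$.

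We use the following bound (\cite{Tal94}; see \cite[Theorem 2.14.9]{VW}). If a class of sets is covered, for every $0<\delta<1$, by $(K/\delta)^V$ such brackets of $P$-measure at most $\delta$, then the empirical measure $P_m$ of $m$ independent points satisfies $\Pb(\sqrt m\sup|P_m-P|>v)\le C_{K,V}e^{-v^2}$. Condition on the number of points in $B(z,ur_0)$, which is Poisson with mean $\asymp ku^d$. Together with the Poisson tail bound, this gives
\begin{equation}\label{eq:tail}
\Pb\big(\operatorname{disc}(z,u)>v\sqrt{ku^d}\big)\le Ce^{-cv^2},\qquad0<v\le\sqrt{ku^d}.
\end{equation}
A union bound over a net of centers and dyadic $u$ shows that, overwhelmingly,
\begin{equation}\label{eq:count}
\Big|\,|X\cap B\cap B'|-n\int_{B\cap B'}p\,\Big|\le C\sqrt{ku^d\log n}
\end{equation}
for all balls $B,B'$ that meet $\Omega$ and have radii at most $ur_0$, where $1\le u\le c/r_0$.

Tile space by cubes $Q$ of side $r_0$. For $Q$ meeting $\Omega$, choose $z_Q\in Q\cap\Omega$ and set $\xi_Q=\min\{1,\operatorname{disc}(z_Q,C_0)/k\}$, with $C_0$ a large constant. By \eqref{eq:tail},
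\begin{equation}\label{eq:xi}
\E\exp(ck\xi_Q^2)\le C .
\end{equation}
Under \eqref{eq:count}, all $\xi_Q$ are $O(\sqrt{\log n/k})$, all radii satisfy $R_x\asymp r_0$, and every point of $\Omega$ is within $o(r_0)$ of a vertex.

Let $x\in X\cap Q$ be at distance at least $Cr_0$ from $\partial\Omega$. Comparing counts with volumes gives $R_y=r(x)(1+O(\xi_Q+r_0))$ for every vertex $y$ whose neighborhood ball meets that of $x$, including $x$. Counting the points in $B(x,R_x)\cap B(y,R_y)$ then gives
\begin{equation}\label{eq:loc}
\big|d_H(x,y)-\Lambda(|x-y|/r(x))\big|\le C(\xi_Q+r_0).
\end{equation}
If the two balls are disjoint, then $d_H=1$ and $|x-y|\ge2r(x)(1-C(\xi_Q+r_0))$, so \eqref{eq:loc} holds again. This proves Lemma~\ref{lem:bese}. \qed

We record one more consequence. The length of a one-way edge between $x$ and $y$ lies between $R_x$ and $R_y$. Hence $y$ lies in a thin shell around $x$, and
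\begin{equation}\label{eq:oneway}
\sum_y|A_{xy}-A_{yx}|\le Ck(\xi_Q+r_0).
\end{equation}

\section{Lemma~\ref{lem:long}: Accuracy of Shortest Paths}\label{app:long}

\textbf{Averaging along paths.} Consider a sequence of $m$ cubes in which consecutive cubes are within $Cr_0$ and each cube occurs at most $C$ times. The $\xi_Q$ have a bounded range of dependence, so \eqref{eq:xi} and H\"older's inequality give $\E\exp(ck\sum\xi_Q^2)\le C^m$. There are at most $nC^m$ such sequences. Thus, overwhelmingly, all of them, for all $m$, satisfy $\sum\xi_Q^2\le C(m+\log n)/k$. By Jensen's inequality,
\begin{equation}\label{eq:avg}
\frac1m\sum\xi_Q^{1/d}\le C\Big(\frac1k+\frac{\log n}{km}\Big)^{1/(2d)} .
\end{equation}

Divide $[x,y]$ into $m\asymp t$ pieces with lengths in $[r(x)/3,\,0.9\,r(x)]$. A division point in the cube $Q$ is within $C\xi_Q^{1/d}r_0$ of a vertex. These vertices form a path of links, and \eqref{eq:loc} and \eqref{eq:avg} bound its length from above.

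Conversely, every link within $O(\sqrt h)$ of $x$ and at least $Cr_0$ from $\partial\Omega$ has length $(1+o(1))/r(x)$ times its Euclidean length. A shortest path from $x$ to $y$ therefore has Euclidean length $(1+o(1))|x-y|$ and stays within $o(|x-y|)$ of $[x,y]$. It has $m\asymp t$ links and visits each cube $O(1)$ times. So \eqref{eq:loc} and \eqref{eq:avg} also bound its length from below. Altogether,
\begin{equation}\label{eq:first}
\big|\hd(x,y)/t-1\big|\le C\Big(\Big(\frac{\log n}{kt}\Big)^{1/(2d)}+k^{-1/(2d)}+tr_0\Big).
\end{equation}
If $k\ge(\log n)^{32d^2}$, this proves the lemma with $\kappa=1$. We now assume that $k$ is smaller.

\textbf{Concentration at scale $T$.} Take a flat model and rescale it so that $r=1$. For $x,y\in B(0,10T)$, let $F(x,y)$ be the shortest-path distance between the vertices nearest to $x$ and $y$. We use only paths in $B(0,50T)$ and compute the links from $X\cap B(0,100T)$. Let $\mathcal R$ be the event that \eqref{eq:count} holds within $B(0,100T)$. On $\mathcal R$, we have $F=\hd$ for these vertices.

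View the process as a product over unit cubes. Let $\omega,\omega'\in\mathcal R$, and let $I$ be the set of $O(T)$ cubes within distance $15$ of a shortest path for $\omega$. Suppose that $\omega'$ differs from $\omega$ on $l$ cubes of $I$. Then all but $O(l)$ links of the path persist with the same lengths, and each run of $u$ affected links can be bridged in $\omega'$ at cost $O(u)$. Hence $F(\omega')\le F(\omega)+Cl$.

Talagrand's inequality~\cite[Theorem 4.1.1]{Tal95} states that $\Pb(B)\,\Pb(d_c(\cdot,B)\ge u)\le e^{-u^2/4}$ in a product space, where
$$
d_c(\omega,B)=\sup_{\|\alpha\|_2\le1}\ \inf_{\omega'\in B}\ \sum_i\alpha_i\mathbf 1\{\omega_i\ne\omega'_i\}.
$$
Taking $\alpha$ constant on $I$ gives, for $a<b$,
$$
\Pb(\mathcal R,\ F\le a)\;\Pb(\mathcal R,\ F\ge b)\le e^{-c(b-a)^2/T}.
$$
Let $m(t)$ be a median of $\hd$ between the vertices nearest to two fixed points at distance $t$. By isometry invariance, it does not depend on the points. Put $\eta=\sqrt{T\log n}=T(\log n)^{-16d}$. On $\mathcal R$, moving an endpoint by $O(1)$ changes $F$ by $O(1)$. A union bound over a grid therefore shows that, overwhelmingly, $|F(x,y)-m(|x-y|)|\le C\eta$ for all $x,y\in B(0,10T)$.

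It follows that $|m(s+t)-m(s)-m(t)|\le C\eta$ for $s+t\le4T$. The upper bound on $m(s+t)$ is the triangle inequality. For the lower bound, a path between points at distance $s+t$ contains disjoint initial and final parts that span distances $s-O(1)$ and $t-O(1)$.

Let $\kappa=m(4T)/(4T)$ and $f(t)=m(t)-\kappa t$. Then $|f(t)|\le|f(2t)|/2+C\eta$ for $t\le2T$, and $|f(t)|\le|f(4T-t)|+C\eta$ for $2T\le t\le4T$. Thus $\sup|f|\le C\eta$ on $[0,4T]$, and
\begin{equation}\label{eq:T}
|\hd(x,y)-\kappa t|\le C\eta\qquad\text{whenever }t\le4T .
\end{equation}

\textbf{Return to the density $p$.} On a ball $B(z,100Tr(z))\subset\Omega$, the likelihood ratio of the Poisson model to the flat model with $\bar p=p(z)$ has second moment
$$
\exp\Big(n\int(p-\bar p)^2/\bar p\Big)\le\exp(CkT^{d+2}r_0^2)=O(1).
$$
By Cauchy--Schwarz and a union bound over a grid of centers, \eqref{eq:T} holds overwhelmingly for all admissible pairs in the Poisson model.

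For $t\ge T$, apply \eqref{eq:T} to $O(t/T)$ consecutive pieces of the segment, and to $O(t/T)$ consecutive pieces of a shortest path. This gives the relative error $C(\eta/T+tr_0)\le C\eps(t)$. Comparing with \eqref{eq:first} at $t\asymp T$ gives $|\kappa-1|\le C(k^{-1/(2d)}+(\log n)^{-16d})$. Hence \eqref{eq:first} implies \eqref{eq:long} for $t\le T$. \qed

\section{Lemma~\ref{lem:step}: One Step of the Transport}\label{app:step}

To use independence, we need versions of our quantities that are exactly local. For vertices with $t=|x-y|/r(x)$, the \emph{tube distance} is the length of a shortest path of links that stays within $(10^{-4}t+2)r(x)$ of $[x,y]$. We say that $X$ is \emph{regular} in an admissible set $U$ if
\begin{enumerate}
\item[\emph{(i)}] \eqref{eq:count} holds for all balls contained in $U$, and
\item[\emph{(ii)}] \eqref{eq:long} holds for the tube distance whenever $t\ge1/3$ and the $(10^{-4}t+10)r(x)$-neighborhood of $[x,y]$ lies in $U$.
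\end{enumerate}
Regularity is determined by $X\cap U$, since under \emph{(i)} all neighbor sets used in \emph{(ii)} lie in $U$. Let $\mathcal E$ be the overwhelming event of Appendices~\ref{app:bese} and~\ref{app:long}. On $\mathcal E$, these tube distances equal $\hd$, and $X$ is regular in every admissible set. We use the same definitions on all of $\R^d$ in a flat model.

A pair of points $(a,b)$ has \emph{level $j$} if $|a-b|/r(b)\in[t_j/2,2t_j]$. Its \emph{direction} is $e=(b-a)/|b-a|$. Let $\rho=r/\kappa$. For a pair of level $j-1$, let $U_j(a,b)$ be the set of points within $(10^{-3}t_j+15)r(b)$ of the segment from $a$ to $b+3t_jr(b)e$. Define the ideal kernel
$$
K_j\big((a,b),(x,y)\big)=z_j^{-2}\,\phi\Big(\frac{x-b-t_j\rho(b)e}{\theta_jt_j\rho(b)}\Big)\,\phi\Big(\frac{y-b-2t_j\rho(b)e}{\theta_jt_j\rho(b)}\Big),
\qquad z_j=\frac k{v_d}\Big(\frac{\theta_jt_j}\kappa\Big)^d\int\phi .
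$$
It depends on $(a,b)$ only through $(b,e)$. The \emph{target balls} have radius $2\theta_jt_j\rho(b)$ and centers $b+t_j\rho(b)e$ and $b+2t_j\rho(b)e$.

If $X$ is regular in $U_j(a,b)$, we compute the row of $\tilde P_j$ at $(a,b)$ like that of $P_j$, using tube distances and only the vertices in the respective target balls. All other rows of $\tilde P_j$ are zero. Each row is then determined by $X\cap U_j(a,b)$.

\begin{lemma}\label{lem:step}
Let $(a,b)$ be a pair of vertices of level $j-1$, and let $X$ be regular in $U_j(a,b)$. Then its row of $\tilde P_j$ sums to one, and
$$
\sum_{a',b'\in X}\big|(\tilde P_j-K_j)\big((a,b),(a',b')\big)\big|\le q_j:=C\eps_j^{7/8}.
$$
Every pair charged by either kernel has level $j$ and direction $e+O(\theta_j)$. On $\mathcal E$, the rows of $\tilde P_j$ and $P_j$ at $(a,b)$ coincide.
\end{lemma}

\begin{proof}
For $v$ in a target ball, the three distances in $D_{ab}$ are of order $t_j$ and have relative error $O(\eps_j)$. So, for $u\in\{t_j,2t_j\}$,
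\begin{equation}\label{eq:Dacc}
D_{ab}(v;u)=|v-b-u\rho(b)e|^2/\rho(b)^2+O(\eps_jt_j^2).
\end{equation}
Each weight $w_{ab}$ therefore differs from the corresponding factor $\phi$ by $O(\eps_j\theta_j^{-2})$. The function $\phi$ is an average of indicators of balls. By \eqref{eq:count}, the sum of either factor over $X$ is
$$
z_j(1+O(t_jr_0))+O\Big(\sqrt{kt_j^d\log n}\Big)=z_j\big(1+O(\eps_j\theta_j^{-d})\big),
$$
and each target ball contains $O(z_j)$ vertices. Since $\eps_j\theta_j^{-2}\le\eps_j\theta_j^{-d}=\eps_j^{7/8}$, the first two claims follow. The level and direction are read off from the target balls. On $\mathcal E$, the estimate \eqref{eq:Dacc} holds for every $v$ with $u/2\le\hd(b,v)\le2u$, so the weights vanish outside the target balls.
\end{proof}

We write $q=\max_{j\le J}q_j$. By \eqref{eq:par}, $q\to0$.

\section{Lemma~\ref{lem:bias}: Cancellation of the Bias}\label{app:bias}

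We now define local versions of the vectors in \eqref{eq:split}. Let $g_0(a,b)=A_{ab}-A_{ba}$ if $(a,b)$ has level $0$ and $X$ is regular in $B(b,15r(b))$, and let $g_0(a,b)=0$ otherwise. For $j\ge1$, let
$$
g_j(a',b')=\sum_{a,b\in X}g_{j-1}(a,b)\,\mathbf 1\{X\text{ regular in }U_j(a,b)\}\,(\tilde P_j-K_j)\big((a,b),(a',b')\big).
$$
By induction, $g_j$ is supported on pairs of level $j$, and $g_j(a,b)$ is determined by $X\cap B(b,20t_jr(b))$. For any pair of points $(x,y)$ of level $j+1$ and direction $e$, set
$$
G_j(x,y)=\sum_{a,b\in X}g_j(a,b)\,K_{j+1}\big((a,b),(x,y)\big).
$$
The vertices $b$ that contribute are within $o(t_{j+1}r_0)$ of $x-t_{j+1}r(x)e$. Hence $G_j(x,y)$ is determined by the points of $X$ in the ball
\begin{equation}\label{eq:V}
V_j(x,y)=B\big(x-t_{j+1}r(x)e,\ 0.3\,t_{j+1}r(x)\big),
\end{equation}
which lies strictly behind $x$.

\begin{lemma}\label{lem:bias}
Consider the Poisson model at distance at least $\frac32\sqrt h$ from $\partial\Omega$, and let $0\le j<J$.
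\begin{enumerate}
\item[(a)] For every configuration, $t_j^d\,|G_j|\le C\eps_0^{1/2}(Cq)^j$.
\item[(b)] For $j\ge1$, $t_j^d\,|\E G_j|\le C\eps_0^{1/2}(Cq)^{j-1}r_0+n^{-10}$.
\item[(c)] Up to an error of total variation $n^{-10}$, the signed measure $\E\sum g_0(a,b)\,\delta_{(b,e)}$ is
$$
np(b)\,k\,r(b)\big(\scp{\nabla\ell(b)}e+O(\eps_0)\big)\,db\,d\sigma(e).
$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a)]
By local regularity and \eqref{eq:oneway}, the sum of $|g_0(a,b)|$ over pairs with $b$ in a cube $Q$ of side $r_0$ is at most $Ck^2\min\{\eps_0,\xi_Q+r_0\}$. Step $i$ moves $b$ by $O(t_ir_0)$ and multiplies total absolute mass by at most $q_i$. Thus, for a ball $B$ of radius $Ct_jr_0$,
\begin{equation}\label{eq:mass}
\sum_{a\in X,\ b\in X\cap B}|g_j(a,b)|\le Ck^2q_1\cdots q_j\sum_Q\min\{\eps_0,\xi_Q+r_0\},
\end{equation}
where the last sum has $O(t_j^d)$ terms. Also $K_{j+1}\le z_{j+1}^{-2}$, and $\theta_i\ge c^i\theta_0$ by \eqref{eq:par}. Since $\theta_0^{-2d}=\eps_0^{-1/4}$, this proves (a).
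\end{proof}

\begin{proof}[Proof of (b)]
Fix $(x,y)$. We use bars for the objects of the flat model with $\bar p=p(x)$.

\textbf{The flat mean is negligible.} The construction commutes with isometries. So the signed measure $\bar\E\sum\bar g_j(a,b)\delta_{(b,e)}$ is isometry invariant, and it equals $m_j\,db\,d\sigma(e)$ for some number $m_j$. By translation invariance, mean mass per unit volume can be counted before the last step instead of after it. The regular rows of $\tilde P_j$ sum to one. Therefore $m_j$ is the mean per unit volume of
$$
\sum_{a,b}\bar g_{j-1}(a,b)\,\mathbf 1\{X\text{ regular in }U_j(a,b)\}\,\big(1-Y(a,b)\big),
$$
where $Y(a,b)$ is the row sum of $\bar K_j$ over pairs of vertices.

On a cube of side $r_0$, the absolute mass of $\bar g_{j-1}$ is $O(n^2)$ by \eqref{eq:mass}, and $Y$ is at most the square of a Poisson variable of mean $O(n)$. Regularity is overwhelming. By Cauchy--Schwarz, dropping the indicator changes $m_j$ by $O(n^{-40})$.

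Now apply the Mecke formula to the sum over $(a,b)$. The variable $Y(a,b)$ depends only on the two target balls. These are disjoint from each other and from $B(b,20t_{j-1}r)$. So $Y(a,b)$ is independent of $\bar g_{j-1}(a,b)$, and its mean is exactly one by the choice of $z_j$. Hence $m_j=O(n^{-40})$, and $t_j^d|\bar\E\bar G_j|\le n^{-20}$.

\textbf{Changing the kernels.} Both $G_j$ and $\bar G_j$ are functions of the configuration in a ball $V$ of radius $Ct_jr_0$ about $x$. Let $\mathcal R$ be the event that the configuration is regular in $V$ for both $p$ and $\bar p$. On $\mathcal R$, the relevant entries of $g_0$ and $\tilde P_i$ agree in the two constructions, because in both they equal the entries of $g$ and $P_i$ computed with all paths well inside $V$.

Only the ideal kernels differ. On $V$ we have $|\rho/\bar\rho-1|\le Ct_jr_0$, and $\phi$ is Lipschitz. So the entries of $K_i-\bar K_i$ are $O(z_i^{-2}t_jr_0/\theta_i)$, and its absolute row sums are $O(t_jr_0/\theta_i)$. Replace the $j+1$ ideal kernels one at a time and argue as in (a). Each resulting term retains the factor $\eps_0$ from $g_0$ and at least $j-1$ factors $q$. Since $\theta_0^{-2d-1}\le\eps_0^{-3/8}$, we obtain
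\begin{equation}\label{eq:lip}
t_j^d|G_j-\bar G_j|\le C^j\eps_0^{5/8}q^{j-1}r_0\qquad\text{on }\mathcal R .
\end{equation}

\textbf{Changing the law.} Let $f,\bar f$ be the densities of the two Poisson laws on $V$ with respect to a common measure. Their Hellinger distance satisfies
$$
H^2\le\min\Big\{2,\ n\int_V(\sqrt p-\sqrt{\bar p})^2\Big\}\le\min\{2,\ C^jkr_0^2\}.
$$
By \eqref{eq:xi}, $\|\xi_Q\|_2\le Ck^{-1/2}$. So \eqref{eq:mass} and $q_1\le C\eps_0^{7/8}$ give
$$
t_j^d\big(\|G_j\|_{L^2(f)}+\|\bar G_j\|_{L^2(\bar f)}\big)\le C^j\eps_0^{5/8}q^{j-1}(k^{-1/2}+r_0).
$$
We now use the identity
$$
\E G_j-\bar\E\bar G_j=\int(G_j-\bar G_j)\sqrt{f\bar f}+\int\Big(G_j\sqrt f+\bar G_j\sqrt{\bar f}\Big)\Big(\sqrt f-\sqrt{\bar f}\Big).
$$
Each kind of regularity is overwhelming under its own law, so $\int_{\mathcal R^c}\sqrt{f\bar f}\le2n^{-50}$. The first integral is thus controlled by \eqref{eq:lip} and (a). The second is controlled by Cauchy--Schwarz, since $(k^{-1/2}+r_0)H\le C^jr_0$. This proves (b).
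\end{proof}

\begin{proof}[Proof of (c)]
As above, dropping the regularity condition from $g_0$ costs less than $n^{-20}$. Write $a=b-ue$, and let
$$
\mu_a(u)=n\int_{B(b-ue,u)}p,\qquad\mu_b(u)=n\int_{B(b,u)}p .
$$
Both functions are increasing. Let $\gamma$ be a gamma variable of shape $k$ and scale one. Given that $a$ and $b$ are vertices, the edge from $a$ to $b$ is present when fewer than $k$ other points fall in $B(a,u)$. This has probability $\Pb(\gamma>\mu_a(u))$. By the Mecke formula in polar coordinates, the density we seek is
$$
np(b)\cdot n\,d\,v_d\int_{r(b)/2}^{2r(b)}p(b-ue)\big[\Pb(\gamma>\mu_a(u))-\Pb(\gamma>\mu_b(u))\big]u^{d-1}\,du .
$$
We may assume $|\gamma-k|\le k/10$, since the opposite event has probability $e^{-ck}\le n^{-100}$. Let $u_a,u_b$ solve $\mu_a(u_a)=\mu_b(u_b)=\gamma$. The display becomes
$$
np(b)\,\E\big[nv_dp(b)(u_a^d-u_b^d)(1+O(r_0))\big].
$$
Taylor expansion gives
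$$
\mu_b(u)=nv_dp(b)u^d\big(1+O(u^2)\big),\qquad\mu_a(u)=nv_dp(b)u^d\big(1-u\scp{\nabla\ell(b)}e+O(u^2)\big).
$$
Hence $nv_dp(b)(u_a^d-u_b^d)=\gamma\big(r(b)(\gamma/k)^{1/d}\scp{\nabla\ell(b)}e+O(r_0^2)\big)$. Since $\E|\gamma/k-1|\le k^{-1/2}$, claim (c) follows.
\end{proof}

\section{Theorem~\ref{thm:inc}: Signal and Fluctuations}\label{app:inc}

On $\mathcal E$, the hypotheses imply $|o-o'|/(t_*r(o))\in[\frac13,\frac32]$. Let $e_0$ be the direction of $(o,o')$. The cutoffs in $w$ confine all pairs that contribute to \eqref{eq:split} to the admissible ball $B(o,Ch)$. On $\mathcal E$, the localizations change nothing there. Thus $S=\sum_{j<J}(N_j+M_j)+g_J\Psi_J$, where
$$
N_j=\sum_{a,b}(\E G_j)(a,b)\,\Psi_{j+1}(a,b),\qquad M_j=\sum_{a,b}(G_j-\E G_j)(a,b)\,\Psi_{j+1}(a,b).
$$
The sums run over vertex pairs of level $j+1$, and $\E G_j$ is the deterministic function of Lemma~\ref{lem:bias}. We compare all terms with $W=k^2t_*^dr_0$, recalling that $t_*\asymp h/r_0$.

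\textbf{The signal $N_0$.} On $\mathcal E$, the row sums of $K_1$ are $1+O(q_1)$ for every starting point $(b,e)$. By Lemma~\ref{lem:step} and \eqref{eq:par}, every sequence of pairs generated from $(b,e)$ by $K_1P_2\cdots P_J$ ends with direction $e+O(\vartheta^2)$. Its last point is
$$
b+\tau\rho(o)e+O(\vartheta^2h),\qquad\tau=2\sum_{j=1}^Jt_j .
$$
Put $z=(o-b)/\rho(o)-(\tau+t_*)e$. The estimate \eqref{eq:Dacc} at scale $t_*$ gives
$$
(K_1\Psi_1)(b,e)=\phi\Big(\frac z{\vartheta t_*}\Big)\phi\Big(\frac{z+L(e_0-e)}{\vartheta t_*}\Big)+O(\vartheta).
$$
The left side vanishes unless $|z|\le C\vartheta t_*$ and $|e-e_0|\le C\vartheta$, a set of $(z,e)$ with measure $O(Z)$. We integrate against Lemma~\ref{lem:bias}(c) and use $np\rho^d=k/(v_d\kappa^d)$ to obtain
\begin{equation}\label{eq:signal}
N_0=\frac{k^2Z}{v_d}\,r(o)\big(\scp{\nabla\ell(o)}{e_0}+O(\vartheta)\big).
\end{equation}

\textbf{The bias and the remainder.} On $\mathcal E$, the ball $B(o,Ch)$ contains $O(k^2t_*^dt_j^d)$ vertex pairs of level $j+1$, and $\Psi_{j+1}\le2$ on them. Lemma~\ref{lem:bias}(b) gives $\sum_{j\ge1}|N_j|\le C\eps_0^{1/2}W$. Since $q^J\le100^{-J}\le Cr_0/h$, the bound \eqref{eq:mass} gives $|g_J\Psi_J|\le C\eps_0W/h$.

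\textbf{The fluctuations.} Condition on positions $o,o'$ as above. We first localize $\Psi$. Let $\tilde\Psi_J(a,b)$ be zero unless $(a,b)$ has level $J$, the configuration is regular in $U_{J+1}(a,b)$, and $o$ and $o'$ are within $2\vartheta t_*\rho(b)$ of the points $b+t_*\rho(b)e$ and $b+(t_*\rho(b)+|o-o'|)e$, respectively. In that case, compute it like $\Psi(a,b)$ with tube distances. Set $\tilde\Psi_{j-1}=\tilde P_j\tilde\Psi_j$. On $\mathcal E$ we may replace $\Psi_{j+1}$ by $\tilde\Psi_{j+1}$ in $M_j$, and we do so.

For every configuration and every $1\le i\le J$, Lemma~\ref{lem:step} and \eqref{eq:par} show that $0\le\tilde\Psi_i\le2$. They also show that $\tilde\Psi_i(a,b)$ vanishes unless $|a-o|\le Ch$, $|e-e_0|\le C\vartheta$, and $o,o'$ lie ahead of $a$ in the direction $e_0$. For such pairs, $\tilde\Psi_i(a,b)$ is determined by the configuration in the half-space
\begin{equation}\label{eq:half}
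\{z:\scp{z-a}{e_0}\ge-0.3\,t_ir(o)\}.
\end{equation}
Indeed, $U_{i+1}(a,b)$ extends behind $a$ by $(0.1t_i+15)r(b)\le0.25\,t_ir(b)$, and the regions used by later steps lie further ahead.

Suppose for the moment that $X\setminus\{o,o'\}$ follows the Poisson model. Tile space by cubes of diameter $0.01\,t_{j+1}r(o)$, and write $M_j=\sum_QM_{j,Q}$ according to the cube containing $a$. Only $O((t_*/t_j)^d)$ cubes contribute. By Lemma~\ref{lem:bias}(a) and the fourth moment of a Poisson count,
$$
\|M_{j,Q}\|_2\le Ck^2t_j^d\,\eps_0^{1/2}(Cq)^j .
$$

Let $Q,Q'$ be at distance at least $10t_{j+1}r(o)$, labeled so that the center of $Q$ is not ahead of the center of $Q'$. Let $V_Q$ be the union of the balls \eqref{eq:V} over all pairs of level $j+1$ with first point in $Q$ and direction within $C\vartheta$ of $e_0$. This set lies at least $t_{j+1}r(o)/2$ behind the center of $Q$, and within $2t_{j+1}r(o)$ of it. It is therefore disjoint from $V_{Q'}$ and from the half-spaces \eqref{eq:half} with $i=j+1$ and $a\in Q\cup Q'$.

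Condition on the configuration outside $V_Q$. This fixes $M_{j,Q'}$. It also fixes the pairs that contribute to $M_{j,Q}$ and their weights $\tilde\Psi_{j+1}$. Each factor $G_j-\E G_j$ in $M_{j,Q}$ depends only on $V_Q$ and still has mean zero. Hence $\E M_{j,Q}M_{j,Q'}=0$. Each cube has only $O(1)$ nearer cubes, so
$$
\Big\|\sum_jM_j\Big\|_2\le Ck^2\eps_0^{1/2}t_*^{d/2}\sum_jt_j^{d/2}(Cq)^j\le Ck^2\eps_0^{1/2}t_*^{d-1}\le C\eps_0^{1/2}W/h .
$$
Here we used $q\to0$ and $d\ge2$. By Chebyshev's inequality, $|\sum_jM_j|>\eps_0^{1/4}W$ has probability at most $C\eps_0^{1/2}h^{-2}$.

This event depends only on a ball $B(o,Ch)$, whose $p$-mass $\pi$ is at most $1/2$. On that ball, the law of the other $n-2$ sample points has density
$$
\frac{\Pb\big(\mathrm{Poi}(n(1-\pi))=n-2-m\big)}{\Pb\big(\mathrm{Poi}(n)=n-2\big)}\le C
$$
with respect to the Poisson law, where $m$ is the number of points in the ball. So the same probability bound holds in the original model.

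\textbf{Conclusion.} With the stated probability, $|S-N_0|\le C\eps_0^{1/4}W$. This is at most $\vartheta k^2Zr_0$, because $\eps_0$ is smaller than every fixed power of $h$. By Lemma~\ref{lem:long}, $Lr(o)=|o-o'|(1+O(h))$. Hence \eqref{eq:signal} gives
$$
\hat\Delta(o,o')=\scp{\nabla\ell(o)}{o'-o}+O(h\vartheta)=\ell(o')-\ell(o)+O(h\vartheta),
$$
which proves the theorem. \qed

\section{Theorem~\ref{thm:main}: From Increments to Global Recovery}

We work on $\mathcal E$. By convexity and Appendix~\ref{app:bese}, the hop distance between distinct vertices is of order $1+|x-y|/r_0$.

\textbf{The boundary.} By \eqref{eq:oneway}, no vertex at distance $Cr_0$ or more from $\partial\Omega$ is flagged. Conversely, every boundary point has a vertex $a$ within $o(r_0)$. At scale $r_0$, the domain near $a$ is asymptotically a half-space with some inner normal $\nu$, so $R_a=(2^{1/d}+o(1))r(a)$. There are at least $ck$ vertices $b$ within $cr_0$ of $a+\frac12(1+2^{1/d})r(a)\nu$. Each of them satisfies
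$$
R_b=(1+o(1))r(a)<|a-b|<R_a ,
$$
so $a$ is flagged. It follows that deep vertices are at distance at least $ch^{1/3}\ge2\sqrt h$ from $\partial\Omega$, and that all vertices at distance at least $Ch^{1/3}$ are deep.

\textbf{The density.} With probability $1-o(1)$, the randomly chosen vertices come within $o(h)$ of every point of $\Omega$. Moreover, Theorem~\ref{thm:inc} holds for all pairs of them, since $\eps_0^{1/2}h^{-2d-4}\to0$.

The root $o_*$ is at distance at least $c$ from $\partial\Omega$. Any landmark at distance at least $Ch^{1/3}$ from $\partial\Omega$ is joined to it by $O(1/h)$ landmark edges. To see this, follow the segment between them in steps of length about $0.75\,t_*r$. Once the destination is within $t_*r$, finish with two such steps through a point off the segment.

The tree therefore contains all these landmarks. On the tree, $\hat\ell$ differs from $\ell-\ell(o_*)$ by at most $h^{-1}\vartheta^{-1/2}\cdot Ch\vartheta=C\vartheta^{1/2}$. Every other vertex copies a value from a point within $Ch^{1/3}$, and $\ell$ is Lipschitz. This proves \eqref{eq:D}.

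\textbf{The points.} We now have $e^{-\hat\ell(x)/d}=(1+o(1))\,r(x)/r(o_*)$ uniformly. Multiply all new lengths by $r(o_*)$, which changes the output only by a dilation. By Lemma~\ref{lem:bese}, each retained link then has length $(1+o(1))|x-y|$. Each added edge has length of order $h^{-1/6}r_0$, which exceeds its Euclidean length. So no path from $x$ to $y$ is shorter than $(1-o(1))|x-y|$.

Conversely, every vertex can reach a vertex at distance $Ch^{1/3}$ or more from $\partial\Omega$ at cost $O(h^{1/6})$. By convexity, any two such vertices are joined by a nearly straight path of retained links. Thus all distances, and hence all inner products with origin $o_*$, are correct up to $o(1)$, uniformly.

Since $\Omega$ contains a ball and the sample becomes dense, each of the $d$ Gram--Schmidt pivots is bounded away from zero. The computed coordinates therefore differ by $o(1)$ from the coordinates of $x-o_*$ in an orthonormal basis. This proves \eqref{eq:G}.

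Finally, the algorithm uses shortest-path computations and $O(\log n)$ matrices of size $n^2\times n^2$. The function $\Lambda^{-1}$ and the fixed-dimensional integral $Z$ are needed only to inverse polynomial accuracy. The running time is therefore polynomial in $n$. \qed

\end{document}
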